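\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{table}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\title{Classifications of colored and uncolored $d$-complete posets\\ over arbitrary Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $\Gamma$-colored $d$-complete posets for every Dynkin diagram $\Gamma$, with no restriction on the number of nodes or on their degrees. For finite $\Gamma$ this was done by M.C. Strayer. A connected such poset is either an order filter of a full heap or a slant sum, along an arbitrary tree, of filters of posets from an explicit list. Exactly three connected full heaps have infinite diagrams. We also classify the $\Gamma$-colored minuscule posets for infinite $\Gamma$, and the locally finite uncolored $d$-complete posets in which no element is covered by three others.
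\end{abstract}

\section{Introduction}

This paper concerns locally finite posets whose elements are colored by the nodes of a Dynkin diagram $\Gamma$. M.C. Strayer introduced the $\Gamma$-colored $d$-complete and $\Gamma$-colored minuscule posets in \cite{Unify}, where he showed that they are the posets from which certain analogs of minuscule representations can be built. He classified them in \cite{dC,Min} under the standing assumption that $\Gamma$ is finite. We remove that assumption. Table \ref{TabSummary} summarizes the outcome for connected posets.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.9cm}||p{4.6cm}|p{5cm}|}
\hline
\textbf{Connected posets} & \textbf{$\Gamma$ finite} \cite{dC,Min} & \textbf{$\Gamma$ infinite} (this paper)\\
\hline\hline
$d$-complete, color chains unbounded above & Filters of full heaps of affine type & Filters of three full heaps $\Z^2$, $H^B$, and $H^D$\\
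\hline
$d$-complete, color chains bounded above & Dominant minuscule heaps & Slant sums of filters of four grid posets and of the posets in Table \ref{TabModels}\\
\hline
Minuscule & Colored minuscule posets and full heaps of affine type & Infinite rectangles and staircases, and two further posets\\
\hline
\end{tabular}
\caption{Connected $\Gamma$-colored $d$-complete and minuscule posets}\label{TabSummary}
\end{table}

The finite $d$-complete posets are due to R.A. Proctor. He proved that their colored and uncolored versions are equivalent \cite{Wave}, and he wrote each connected one as a slant sum of members of fifteen families \cite{DDCT}. J.R. Stembridge recast the colored version as dominant minuscule heaps and found two more families for multiply laced diagrams \cite{Ste}.

In the full heaps of R.M. Green \cite{Gre1,Gre}, the elements of each color form a copy of $\Z$. Green's definition allows infinite diagrams. He listed the full heaps over affine diagrams \cite[Thm.~6.6.2]{Gre}, and Z.S. McGregor-Dorsey proved that no other finite connected diagram colors a full heap \cite[Thm.~4.7.1]{McD}.

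Strayer's classification \cite[Thm.~26]{dC} joins these two lines of work. For finite $\Gamma$, a connected $\Gamma$-colored $d$-complete poset is either a dominant minuscule heap or a filter of a full heap. His proof applies the pigeonhole principle to vectors in $\{0,1,2\}^\Gamma$, and the conclusion fails for infinite $\Gamma$. Infinite rooted trees and infinite Young diagrams are counterexamples. Nor is it enough to adjoin increasing unions of finite filters: the product of $\Z$ with a two-element chain is $\Gamma$-colored $d$-complete when $\Gamma$ is a doubly infinite path, but it has no nonempty finite filter.

Two other notions of infinite $d$-complete poset have been proposed. K. Nakada's uses coroots \cite{Nak}. That of Proctor and L.M. Scoppetta \cite{PS} imposes the uncolored axioms on locally finite posets. Their class includes infinite rooted trees that need infinitely many colors, so it can be matched with the colored theory only if $\Gamma$ may be infinite.

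Our main result is Theorem \ref{ThmMain}, which classifies the $\Gamma$-colored $d$-complete posets for all $\Gamma$. Along the way, Theorem \ref{ThmCUA} completes the classification of full heaps. Theorem \ref{ThmMinuscule} does the same for $\Gamma$-colored minuscule posets. In Theorem \ref{ThmColorable} we show that a locally finite uncolored $d$-complete poset can be colored exactly when no element is covered by three others. Corollary \ref{CorUncolored} classifies these posets. Proposition \ref{PropWild} shows that without the condition on covers, an arbitrary graph can occupy the two lowest ranks.

Top trees, slant sums, and the method of extending a top tree downward come from \cite{DDCT,Ste}. When all of its parameters are finite, our list recovers the families found there. Section \ref{SecCUA} recognizes Dynkin diagrams by subadditive functions, following Vinberg and Happel--Preiser--Ringel \cite{HPR}. The three full heaps with infinite diagrams are the evident limits of Green's examples; our contribution there is that no others exist.

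Section \ref{SecDef} contains definitions, and Section \ref{SecTools} treats diagrams of classical type. Color chains are unbounded above in Section \ref{SecCUA} and bounded above in Sections \ref{SecSlant} and \ref{SecIrr}. The colored classifications are assembled in Section \ref{SecMain} and applied to uncolored posets in Section \ref{SecUncolored}.

\section{Colored poset definitions}\label{SecDef}

We mostly use the language of \cite{dC}. Throughout, $P$ is a nonempty poset that is \emph{locally finite}: all of its intervals are finite. We write $x\to y$ when $y$ covers $x$, and then call $x$ and $y$ \emph{neighbors}.

A \emph{Dynkin diagram} is a set $\Gamma$ of \emph{colors}, of any cardinality, together with integers $\theta_{ab}$. We require $\theta_{aa}=2$, and for $a\ne b$ that $\theta_{ab}\le0$, with $\theta_{ab}=0$ exactly when $\theta_{ba}=0$. If $\theta_{ab}=-k<0$, we write $a\sim b$, call $a$ and $b$ \emph{adjacent}, and say $a$ is \emph{$k$-adjacent to} $b$. A color may be adjacent to infinitely many others. An edge $a\sim b$ is \emph{simple} if $\theta_{ab}=\theta_{ba}=-1$, and $\Gamma$ is \emph{simply laced} if all edges are simple. Paths may be finite, infinite, or doubly infinite.

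The poset $P$ is \emph{$\Gamma$-colored} when it is given a surjection $\kappa:P\to\Gamma$. Put $P_a:=\kappa^{-1}(a)$. An \emph{$a$-gap} is an open interval $(x,y)$, with $x<y$ in $P_a$, that contains no element of $P_a$. The \emph{$a$-census} of a subset of $P$ is the sum of $-\theta_{\kappa(z),a}$ over its elements $z$ with $\kappa(z)\sim a$. We consider these properties:
\begin{itemize}[nosep]
\item[] (EC) Each $P_a$ is a chain.
\item[] (NA) If $x\to y$, then $\kappa(x)\sim\kappa(y)$.
\item[] (AC) If $\kappa(x)\sim\kappa(y)$, then $x$ and $y$ are comparable.
\item[] (ICE2) Each $a$-gap has $a$-census $2$.
\item[] (UCB1) If $x$ is maximal in $P_a$, then $\{y\mid y>x\}$ has $a$-census at most $1$.
\item[] (LCB1) If $x$ is minimal in $P_a$, then $\{y\mid y<x\}$ has $a$-census at most $1$.
\end{itemize}

\begin{definition}
Suppose $P$ satisfies EC, NA, AC, and ICE2. It is \emph{$\Gamma$-colored $d$-complete} if it satisfies UCB1, and \emph{$\Gamma$-colored minuscule} if it satisfies UCB1 and LCB1. It is a \emph{full heap} if $P_a\cong\Z$ for all $a\in\Gamma$.
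\end{definition}

\noindent The last notion agrees with Green's by \cite[Cor.~7]{dC}, whose proof does not use the finiteness of $\Gamma$. We say \emph{colored $d$-complete} when the diagram is understood. Isomorphisms may rename colors by an isomorphism of diagrams. A filter is colored by the subdiagram of colors that occur in it, so nonempty filters of colored $d$-complete posets are colored $d$-complete.

Under EC, NA, and AC, the sets $P_a\cup P_b$ with $a\sim b$ are chains, and by local finiteness their orders generate the order of $P$. So the connected components of $P$ are the preimages of those of $\Gamma$, and the remaining properties can be checked on each component. As in \cite{dC}, the connected posets are divided by two further properties:
\begin{itemize}[nosep]
\item[] (CBA) Every $P_a$ has a maximal element.
\item[] (CUA) No $P_a$ has a maximal element.
\end{itemize}

\begin{lemma}\label{LemDichotomy}
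A connected colored $d$-complete poset satisfies CBA or CUA.
\end{lemma}

\begin{proof}
Strayer's argument applies. Let $x$ be maximal in $P_a$ and let $b\sim a$. At most one element of $P_b$ lies above $x$. The others lie below $x$, and if there are any, local finiteness gives a largest one. So $P_b$ has a maximal element. Now use the connectedness of $\Gamma$.
\end{proof}

The following is the only classification of posets that we quote.

\begin{theorem}[{\cite[Thm.~22]{dC}, \cite[Thm.~4.7.1]{McD}, \cite[Thm.~6.6.2]{Gre}}]\label{ThmKnown}
If $\Gamma$ is finite, then every connected infinite $\Gamma$-colored $d$-complete poset is a filter of a connected full heap over $\Gamma$. In this case $\Gamma$ has affine type and the full heap appears in Green's list.
\end{theorem}

For $1\le h\le\infty$, let $B(h)$ be the path $0,1,\dots,h$ with $\theta_{10}=-2$, with $\theta_{01}=-1$, and with all other edges simple. Here and below, a list ending in an infinite parameter has no last term. Exchanging $\theta_{10}$ and $\theta_{01}$ gives $C(h)$. For $h\ge2$, let $D(h)$ be the simply laced diagram formed from the path $1,\dots,h$ by making two colors $0'$ and $0''$ adjacent to $1$.

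\begin{definition}
Give $\Z^2$ the product order and let $\Z_-:=\{0,-1,-2,\dots\}$. Put $H:=\{(i,j)\in\Z^2\mid i\le j\}$ and $H_-:=H\cap\Z_-^2$. There are seven \emph{grid posets}:
\begin{enumerate}[(a),nosep]
\item $\Z^2$, $\Z_-\times\Z$, and $\Z_-^2$, colored by the simply laced path $\Z$ with $\kappa(i,j)=j-i$;
\item $H^B$ and $H^B_-$, which are $H$ and $H_-$ colored by $B(\infty)$ with $\kappa(i,j)=j-i$;
\item $H^D$ and $H^D_-$, which are $H$ and $H_-$ colored by $D(\infty)$ in the same way, except that $(i,i)$ has color $0'$ for even $i$ and $0''$ for odd $i$.
\end{enumerate}
\end{definition}

\noindent By inspection all seven are colored $d$-complete. The posets $\Z^2$, $H^B$, and $H^D$ are full heaps, and the other four satisfy CBA.

\section{Top trees, legs, and grids}\label{SecTools}

In this section $P$ is connected and $\Gamma$-colored $d$-complete. Our goal is Proposition \ref{PropClassical}, which places $P$ in a grid poset for certain diagrams of classical type.

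Suppose $P$ satisfies CBA. Let $t_a$ be the largest element of $P_a$, and let $s_a$ be the second largest if there is one. The \emph{top tree} is $T:=\{t_a\mid a\in\Gamma\}$. If $a\sim b$ and $t_a<t_b$, then $b$ is a \emph{parent} of $a$ and $a$ is a \emph{child} of $b$. This orients $\Gamma$. A \emph{root} is a color with no parent, and a \emph{leaf} is a color with no child. Each color counts as one of its own ancestors.

\begin{lemma}\label{LemTop}
Suppose $P$ satisfies CBA.
\begin{enumerate}[(a),nosep]
\item Each color $a$ has at most one parent. If $y>t_a$ has color $b\sim a$, then $y=t_b$, and $b$ is $1$-adjacent to $a$.
\item The diagram $\Gamma$ is a tree. The set $T$ is a filter whose covering relations are the $t_a\to t_b$ with $b$ the parent of $a$.
\item Any two colors have a common ancestor. If $r$ is a root, then $t_r$ is the maximum of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
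In (a) we have $t_b\ge y>t_a$, so UCB1 gives all of the claims. By NA, only the top element of the parent of $a$ can cover $t_a$. In a cycle of $\Gamma$, a color $a$ with $t_a$ minimal would have two parents. This proves (b). By (a), the path in $\Gamma$ between two colors first ascends and then descends, which gives (c).
\end{proof}

A \emph{leg at} $c_0$ is a finite or infinite sequence $c_1,c_2,\dots$ of distinct colors other than $c_0$ with the following property. For each $i\ge1$, the colors adjacent to $c_i$ are $c_{i-1}$ and (if it exists) $c_{i+1}$, and $c_{i+1}$ is $1$-adjacent to $c_i$. The next lemma does not assume CBA.

\begin{lemma}\label{LemLeg}
Let $c_1,c_2,\dots$ be a leg at $c_0$ and let $i\ge1$. Every $c_i$-gap contains an element of color $c_{i-1}$. Hence no $c_{i-1}$-gap contains two elements of color $c_i$.
\end{lemma}

\begin{proof}
Suppose a $c_i$-gap avoids the color $c_{i-1}$. By ICE2 the color $c_{i+1}$ exists and occurs exactly twice in this gap. These two elements bound a smaller $c_{i+1}$-gap that avoids the color $c_i$. Repeating this gives an infinite strictly decreasing sequence of finite sets.
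\end{proof}

\begin{lemma}\label{LemEmbed}
Suppose $\Gamma$ is a path whose nodes, in order, form an interval of $\Z$. Suppose every $c$-gap contains each color adjacent to $c$. Then there is an injection $\phi:P\to\Z^2$ such that:
\begin{enumerate}[(a),nosep]
\item If $\phi(x)=(i,j)$, then $\kappa(x)=j-i$.
\item We have $\phi(x)\to\phi(y)$ exactly when $x<y$ are consecutive in some chain $P_c\cup P_{c+1}$.
\item If $x$ is not maximal in its color, the next element of that color maps to $\phi(x)+(1,1)$, and $\phi(P)$ contains each cover of $\phi(x)$ whose color lies in $\Gamma$.
\end{enumerate}
If $\phi(P)$ is a filter of a grid poset, then $\phi$ is an order isomorphism onto that filter.
\end{lemma}

\begin{proof}
If $|\Gamma|=1$, then $|P|=1$. Otherwise number each chain $P_c\cup P_{c+1}$ by consecutive integers. Its colors alternate, so the numbers increase by $2$ along $P_c$ and along $P_{c+1}$. Working outward from one edge of $\Gamma$, shift these numberings so that they define one function $\rho:P\to\Z$ with $\rho\equiv\kappa\pmod 2$. Then $\phi:=\frac12(\rho-\kappa,\rho+\kappa)$ satisfies (a)--(c). The last claim holds because the two orders are generated by the two relations in (b).
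\end{proof}

\begin{proposition}\label{PropClassical}
\begin{enumerate}[(a),nosep]
\item If $\Gamma$ is a simply laced path, then $P$ is a filter of $\Z^2$, $\Z_-\times\Z$, or $\Z_-^2$.
\item If $\Gamma=B(\infty)$ and $P$ satisfies CUA, then $P$ is a filter of $H^B$. If $\Gamma=B(h)$ and $P$ satisfies CBA with root $0$, then $P$ is a filter of $H^B_-$.
\item If $\Gamma=D(\infty)$ and $P$ satisfies CUA, then $P$ is a filter of $H^D$. If $\Gamma=D(h)$ and $P$ satisfies CBA with root $0'$, then $P$ is a filter of $H^D_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each side of each node is a leg, so Lemma \ref{LemEmbed} applies by Lemma \ref{LemLeg}. By Lemma \ref{LemLeg} and ICE2, an end node of $\Gamma$ has no gaps. So if $x$ is not maximal in its color, then both covers of $\phi(x)$ lie in $\phi(P)$. Under CUA this shows that $\phi(P)$ is a filter of $\Z^2$.

Now assume CBA. If there is a root, label it $0$ and translate so that $\phi(t_0)=(0,0)$. Then $\phi(t_c)$ is $(-c,0)$ for $c\ge0$ and $(0,c)$ for $c\le0$. Hence $\phi(P)$ is a filter of $\Z_-^2$. If there is no root, then all edges point the same way, say from $c$ to its parent $c+1$. We may take $\phi(t_c)=(0,c)$, and $\phi(P)$ is a filter of $\Z_-\times\Z$.

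(b) By Lemma \ref{LemLeg}, each $c$-gap with $c\ge1$ contains the color $c-1$. We show by induction that each $c$-gap contains the color $c+1$. This is clear for $c=0$. If it holds for $c-1$, then a $c$-gap contains only one element of color $c-1$, and ICE2 supplies one of color $c+1$. So Lemma \ref{LemEmbed} applies, and $\phi(P)\subseteq H$. Under CUA the image is a filter of $H$. In the rooted case we may take $\phi(t_c)=(-c,0)$, and the image is a filter of $H_-$.

(c) Call the $1$-gaps \emph{slots}. If $P_1$ has a maximum or a minimum, count the part of $P$ above or below it as one more slot. The slots are linearly ordered, and every element of color $0'$ or $0''$ lies in one. By ICE2, consecutive elements of color $0'$ lie two slots apart, and the same holds for $0''$. A $1$-gap contains at most one element of color $2$ by Lemma \ref{LemLeg}, so it contains the color $0'$ or $0''$.

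The colors $0'$ and $0''$ occupy slots of opposite parities. Under CUA this is seen from two successive $1$-gaps. In the rooted case, $t_{0'}$ and $t_{0''}$ lie in the top two slots by Lemma \ref{LemTop}(a). Hence the elements of $P_{0'}\cup P_{0''}$ alternate with those of $P_1$. Recoloring them all by $0$ gives a $B(h)$-colored $d$-complete poset to which (b) applies. The original colors alternate along the diagonal, which proves (c).
\end{proof}

\section{Color chains that are unbounded above}\label{SecCUA}

The main result of this section is Theorem \ref{ThmCUA}. We restrict $\Gamma$ by comparing how often its colors occur in long intervals.

\begin{lemma}\label{LemVinberg}
Let $\Gamma$ be infinite and connected. Suppose that each finite connected subdiagram $\Gamma'$ has a nonzero vector $\delta\in\mathbb{R}_{\ge0}^{\Gamma'}$ with $\sum_{b\in\Gamma'}\theta_{ba}\delta_b\ge0$ for all $a\in\Gamma'$. Then $\Gamma$ is a simply laced path, $B(\infty)$, $C(\infty)$, or $D(\infty)$.
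\end{lemma}

\begin{proof}
By Vinberg's trichotomy \cite[Thm.~4.3]{Kac}, a connected finite diagram with such a vector has finite or affine type. Proper connected subdiagrams of these have finite type \cite[Lem.~4.4]{Kac}. As $\Gamma$ is infinite, every $\Gamma'$ therefore has finite type. So each finite subset of $\Gamma$ lies in a connected subdiagram of type $A_n$, $B_n$, $C_n$, or $D_n$ with $n\ge9$. If $\Gamma$ has neither a nonsimple edge nor a node of degree three, it is a simply laced path. Otherwise that edge or node lies at the special end of every such subdiagram containing it and its adjacent nodes. This gives the other three cases.
\end{proof}

\begin{theorem}\label{ThmCUA}
A connected colored poset is colored $d$-complete and satisfies CUA if and only if it is a filter of a connected full heap. The connected full heaps with infinite diagrams are exactly $\Z^2$, $H^B$, and $H^D$.
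\end{theorem}

\begin{proof}
Filters of full heaps are colored $d$-complete and satisfy CUA. For the converse, we may assume by Theorem \ref{ThmKnown} that $\Gamma$ is infinite.

If $a\sim b$, then $P_a$ and $P_b$ are both cofinal in the locally finite chain $P_a\cup P_b$. Since $\Gamma$ is connected, each element of $P$ lies below elements of every color. Fix consecutive elements $x_0<x_1<\cdots$ of one color, and let $N_a(n):=|P_a\cap[x_0,x_n]|$. Let $y_a$ be the least element of $P_a$ with $y_a\ge x_0$. Every element above $y_a$ lies in $[x_0,x_n]$ for large $n$, so $N_a(n)\to\infty$.

An element of $[x_0,x_n]$ with color adjacent to $a$ lies either in $[x_0,y_a]$ or in one of the $N_a(n)$ $a$-gaps whose lower ends belong to $[x_0,x_n]$. Thus
\[
\sum_{b\sim a}-\theta_{ba}N_b(n)\le 2N_a(n)+K_a,
\]
where $K_a$ is the $a$-census of the finite set $[x_0,y_a]$. Given a finite connected $\Gamma'$, scale the vector $(N_a(n))_{a\in\Gamma'}$ to have sum $1$, and let $\delta$ be a limit point as $n\to\infty$. This $\delta$ satisfies the hypothesis of Lemma \ref{LemVinberg}.

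For $C(\infty)$, a $0$-gap would contain two elements of color $1$, contrary to Lemma \ref{LemLeg}. In the other cases Proposition \ref{PropClassical} makes $P$ a filter of $\Z^2$, $H^B$, or $H^D$. Such a filter contains every color, so it is a full heap only when it is the whole poset.
\end{proof}

\section{Slant sums}\label{SecSlant}

We turn to posets satisfying CBA. This section extends the slant decomposition of \cite{DDCT,Ste} to infinitely many summands and finds the diagrams of the summands.

A \emph{slant edge} is a covering relation $t_a\to t_b$ with $P_b=\{t_b\}$. A \emph{slant irreducible} poset is a connected colored $d$-complete poset that satisfies CBA and has no slant edge. The last condition says that every color other than a leaf occurs at least twice.

\begin{definition}\label{DefSlant}
Take a tree of any cardinality, oriented so that each vertex has at most one outgoing edge. For each vertex $i$ take a connected $\Gamma_i$-colored $d$-complete poset $P^i$ satisfying CBA. For each edge from $i$ to $j$, require $\Gamma_i$ to have a root $a$, and choose an integer $k\ge1$ and a color $b$ that occurs exactly once in $P^j$. Form the disjoint unions of the $P^i$ and of the $\Gamma_i$. For each edge add the covering relation $t_a\to t_b$, and set $\theta_{ba}:=-1$ and $\theta_{ab}:=-k$. The resulting colored poset is a \emph{slant sum} of the $P^i$.
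\end{definition}

\begin{proposition}\label{PropSlant}
Every slant sum is connected, is colored $d$-complete, and satisfies CBA. Every poset with these properties is a slant sum of slant irreducible posets in exactly one way.
\end{proposition}

\begin{proof}
In a slant sum, an ascending saturated chain follows a directed path in the tree. So each summand is convex, and each interval is a finite union of intervals of summands. This gives local finiteness and ICE2. The properties EC, NA, and CBA are clear, and AC holds since $t_b$ lies above all of $P_a$. The census above $t_a$ changes from $0$ to $1$, and no other census in UCB1 changes.

Conversely, delete from $\Gamma$ the edges that correspond to slant edges. Let the $\Gamma_i$ be the remaining components and put $P^i:=\kappa^{-1}(\Gamma_i)$. A slant edge $t_a\to t_b$ is the only covering relation between the colors $a$ and $b$. By Lemma \ref{LemTop}, at most one color of $\Gamma_i$ has no parent in $\Gamma_i$. So contracting the $\Gamma_i$ gives an oriented tree as in Definition \ref{DefSlant}. An ascending saturated chain that leaves $P^i$ cannot return. Hence $P^i$ is convex and inherits the coloring properties. It is slant irreducible, and $P$ is the slant sum of the $P^i$. The decomposition is unique because the relations added between slant irreducible summands are exactly the slant edges.
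\end{proof}

The \emph{load} $\ell(a)$ of a color $a$ is the sum of $-\theta_{ca}$ over its children $c$. A \emph{fork} is a color of load $2$ that occurs at least twice.

\begin{lemma}\label{LemFork}
Let $P$ be connected and colored $d$-complete, and assume CBA.
\begin{enumerate}[(a),nosep]
\item If $s_a$ exists, then $(s_a,t_a)$ contains $t_c$ for every child $c$ of $a$. Hence $\ell(a)\le2$.
\item Let $b_0$ be a fork, and let $b_i$ be the parent of $b_{i-1}$ for $1\le i\le n$. If each $b_i$ occurs at least twice, then $s_{b_i}<s_{b_{i-1}}$ and $\ell(b_i)=1$ for $1\le i\le n$.
\item A slant irreducible poset has at most one fork.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from AC and Lemma \ref{LemTop}(a). For (b), suppose $(s_{b_{i-1}},t_{b_{i-1}})$ avoids the color $b_i$. This holds for $i=1$ by (a) and ICE2. Since $s_{b_i}<t_{b_{i-1}}$, it follows that $s_{b_i}<s_{b_{i-1}}$. So $(s_{b_i},t_{b_i})$ contains two elements of color $b_{i-1}$, and these exhaust its census. Thus $\ell(b_i)=1$ by (a), and this gap avoids the color $b_{i+1}$. Induction gives (b).

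The nearest common ancestor of two distinct forks is either a fork or has two children. It is also a proper ancestor of a fork. In a slant irreducible poset this contradicts (b).
\end{proof}

We name two kinds of oriented diagrams; each parameter may be $\infty$. Both have a color $b$ whose proper ancestors form a path with $f$ nodes. In $Y(f;g,h)$, where $f\ge1$ and $1\le g\le h$, two paths with $g$ and $h$ nodes descend from $b$, and all edges are simple. In $X(f;h)$, where $f\ge0$ and $h\ge1$, one path with $h$ nodes descends from $b$. Its first node is $2$-adjacent to $b$, the color $b$ is $1$-adjacent to that node, and all other edges are simple. Lemmas \ref{LemTop} and \ref{LemFork} give the following.

\begin{corollary}\label{CorShapes}
The diagram of a slant irreducible poset is a simply laced path, or it is some $Y(f;g,h)$ or $X(f;h)$ with fork $b$.
\end{corollary}

\section{Slant irreducible posets}\label{SecIrr}

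In this section we find all slant irreducible posets; the result is Theorem \ref{ThmIrr}. We describe them with Viennot's product of heaps \cite{Vie}.

Let $Q$ and $Q'$ be posets, possibly empty, colored by subsets of $\Gamma$. The \emph{stack} $Q\circ Q'$ is their disjoint union, with the order generated by their own orders and by the relations $x>y$ for $x\in Q$ and $y\in Q'$ of equal or adjacent colors. A color in a stack denotes a single element of that color. If $F$ is a filter of a colored $d$-complete poset $P$, then $P=F\circ(P-F)$.

Let $\Gamma$ be $Y(f;g,h)$ or $X(f;h)$. Its orientation determines the colored poset $T$. If $Q$ has finite principal filters, then $T\circ Q$ is locally finite. Indeed, a principal filter of $T\circ Q$ is the union of a finite set and finitely many principal filters of $T$. Let $T'$ have one element of each color that is not a leaf. Order it so that the element of color $c$ lies weakly below that of color $c'$ when $c'$ is on the path from $c$ to the fork.

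In $Y(f;1,h)$ with $f,h\ge2$, call the fork $0$ and its proper ancestors $1,\dots,f$. Call the color on the short branch $*$ and those on the long branch $-1,\dots,-h$. For $0\le p,q\le\infty$, define the \emph{rectangle}
\[
R_c(p,q):=\{(i,j)\in\Z^2\mid 0\le i<p,\ 0\le j<q\},\qquad \kappa(i,j):=c-i+j.
\]
It has the reverse of the product order, so $(0,0)$ is on top. Let $S_f$ consist of the elements $(i,j)\ne(0,0)$ of $H_-$ with $i\ge-f-1$. In $S_f$, give $(i,j)$ the color $j-i-1$ if $i<j$, the color $*$ if $i=j$ is even, and the color $-1$ if $i=j$ is odd. Finally put
\[
W:=T\circ R_0(2,2)\circ *\qquad\text{and}\qquad W':=W\circ R_2(4,2)\circ *.
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
& \textbf{Poset} & \textbf{Oriented diagram}\\
\hline\hline
M1 & $T\circ T'$ & $Y(f;g,h)$ with $g\ge2$ or $g=h=1$;\\
& & $X(f;h)$ with $f\ge1$\\
\hline
M2 & $T\circ R_0(h,f+1)$ & $Y(f;1,h)$ with $f,h\ge2$\\
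\hline
M3 & $W\circ R_{-2}(h-2,k)\circ R_2(4-k,f-1)$, \ $1\le k\le3$ & $Y(f;1,h)$ with $f\ge2$, $h\ge3$\\
\hline
M4 & $W\circ R_2(5,f-1)$ & $Y(f;1,2)$ with $f\ge2$\\
\hline
M5 & $W'\circ R_{-2}(1,k)\circ R_4(6-k,f-3)$, \ $1\le k\le6$ & $Y(f;1,2)$ with $f\ge3$\\
\hline
M6 & $T\circ S_f$ & $Y(f;1,2)$ with $f\ge2$\\
\hline
\end{tabular}
\caption{The posets M1--M6. Each of $f$, $g$, and $h$ may be $\infty$.}\label{TabModels}
\end{table}

\begin{lemma}\label{LemSecond}
Let $P$ be slant irreducible with diagram $Y(f;g,h)$ or $X(f;h)$ and fork $b$. Let $c\ne b$, and let $c'$ be the next color on the path from $c$ to $b$. If $s_c$ exists, then $s_c<s_{c'}$. Hence $P-T$ has maximum $s_b$, and its principal filters are finite.
\end{lemma}

\begin{proof}
For ancestors of $b$ this is Lemma \ref{LemFork}(b). Otherwise $c'$ is the parent of $c$. By Lemma \ref{LemLeg} the gap $(s_c,t_c)$ contains an element of color $c'$, and this element is not $t_{c'}$.
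\end{proof}

\begin{proposition}\label{PropBird}
For each diagram in row M1, the poset $T\circ T'$ is the unique slant irreducible poset with that oriented diagram.
\end{proposition}

\begin{proof}
In $T\circ T'$, the census of the gap of the fork $b$ comes from the top elements of its children. For a proper ancestor of $b$ with child $c$, it comes from $t_c$ and $s_c$. For any other color with child $c$ and parent $p$, it comes from $t_c$ and $s_p$. So ICE2 holds, and the other properties are clear.

Now let $P$ be slant irreducible, and let $p$ be the parent of $b$. Suppose $P_b$ has a third largest element $u$. The census of $(s_p,t_p)$ is exhausted by $t_b$ and $s_b$, so $u<s_p<s_b$. First suppose that no child of $b$ is a leaf. For each child $c$, the census of $(s_c,t_c)$ is exhausted by $s_b$ and the top element of the child of $c$, so $u<s_c<s_b$. Then $(u,s_b)$ has census at least $3$. Next suppose that all children of $b$ are leaves. A gap $(s_c,t_c)$ of a child $c$ must contain both $s_b$ and $u$. So $(u,s_b)$ avoids the colors of the children, and by Lemma \ref{LemLeg} it has census $1$. Both cases contradict ICE2, so $|P_b|=2$.

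Now move outward from $b$, with $c$ and $c'$ as in Lemma \ref{LemSecond}. If $|P_{c'}|=2$, then no element of color $c'$ lies below $s_c$, so $|P_c|\le2$ by Lemma \ref{LemLeg}. If $c$ is a leaf, then a $c$-gap would need two elements of color $c'$ below $t_c$, so $|P_c|=1$. Thus $P-T=T'$ by Lemma \ref{LemSecond}.
\end{proof}

Until the end of the next proof, let $\Gamma=Y(f;1,h)$ with $f,h\ge2$. We use a form of the numbers game \cite{Moz,Wave}, in the familiar coordinates in which the nodes of a path act by transpositions.

In a stack $T\circ a_1\circ\cdots\circ a_n$, let $L_a$ be the $a$-census of the set of elements below the least element of color $a$. Initially $L_a=\ell(a)$. \emph{Playing} $a$ means appending it to the stack. This resets $L_a$ to $0$ and increases $L_c$ by $1$ for each $c\sim a$. A finite or infinite word $a_1a_2\cdots$ is \emph{legal} if each letter $a$ is played when $L_a=2$. This condition is ICE2, so the stack of $T$ and a word is colored $d$-complete exactly when the word is legal.

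If $P$ is slant irreducible, then $P-T$ is countable, and it has finite principal filters by Lemma \ref{LemSecond}. So it can be listed in such a way that every initial segment is a filter. Thus $P$ comes from a legal word, and we may begin that word with any finite filter of $P-T$.

We record the numbers $L_c$ for integer colors $c$ by a row of integers $m_{-h-1/2},\dots,m_{f+1/2}$ with
\[
L_c=1+m_{c-1/2}-m_{c+1/2}.
\]
A bar marks the position $0$, and exponents denote repetition. The initial row is $0\,1^h\,|\,0^{f+1}$. When $h=\infty$, the single leftmost entry is omitted here and below. The rules become:
\begin{itemize}[nosep]
\item[] (R1) An integer color can be played exactly when the entry on its left is one more than the entry on its right. Playing it exchanges these entries.
\item[] (R2) The color $*$ can be played exactly when $0$ has been played exactly twice since the previous $*$, or since the start. Playing it adds $1$ to all entries left of the bar.
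\end{itemize}
If the entries around $c$ are $2,0$, then $L_c=3$ and $c$ can never be played again. We then say $c$ is \emph{blocked}. The letters $*$ divide a word into \emph{phases}.

Consider blocks $1^p0^q$ that meet at the color $c$. Number the $1$s from the right and the $0$s from the left, starting at zero. The exchange $(i,j)$ of the $i$th $1$ with the $j$th $0$ has color $c-i+j$. It becomes available once those of $(i-1,j)$ and $(i,j-1)$ that exist have been made. So the legal sequences of exchanges within these blocks are the listings of filters of $R_c(p,q)$.

Now consider blocks $2^p1^n0^q$, the first two meeting at $c$. A $2$ is never exchanged with a $0$, so no $1$ is exchanged with both a $2$ and a $0$. The $1$s that are exchanged with $2$s form an initial segment of their block, and those exchanged with $0$s form a final segment. So the legal sequences of exchanges are the listings of filters of the posets
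\begin{equation}\label{EqThree}
R_c(p,k)\circ R_{c+n}(n-k,q),\qquad 0\le k\le n.
\end{equation}
No color of the first rectangle is equal or adjacent to a color of the second.

\begin{proposition}\label{PropE}
The posets M2--M6 are colored $d$-complete. Every slant irreducible poset $P$ with diagram $Y(f;1,h)$, where $f,h\ge2$, is a filter of one of them.
\end{proposition}

\begin{proof}
Take a legal word for $P$. Every color that is not a leaf must be played. The first phase lists a filter of $R_0(h,f+1)$. If $*$ is never played, then $P$ is a filter of M2. Otherwise, by R2, the first $*$ generates the filter $R_0(2,2)\circ*$ of $P-T$. List this filter first. The stack is then $W$, and the row is
\[
1\,2^{h-2}\,1\,1\,|\,1\,1\,0^{f-1}.
\]

Suppose $h\ge3$. The leftmost entry cannot move in the second phase, so this phase is described by \eqref{EqThree} with $c=-2$ and $n=4$. If a $2$ passes all four $1$s, then the color $2$ is blocked before it has been played. If a $0$ passes all four $1$s, the same happens to the color $-2$. Neither color is a leaf, so neither event occurs, and we may take $1\le k\le3$. The color $0$ then occurs at most once in the two rectangles: at $(0,2)$ in the first if $k=3$, and at $(2,0)$ in the second if $k=1$. So $*$ is not played again, and $P$ is a filter of M3.

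Suppose $h=2$. The second phase lists a filter of $R_2(5,f-1)$. If $*$ is not played again, then $P$ is a filter of M4. Otherwise the exchanges of color $0$ in this phase are $(2,0)$ and $(3,1)$. So $f\ge3$ and $W'$ is a filter of $P$. After listing $W'-T$, the row is
\[
2\,1\,1\,|\,1\,1\,1\,1\,0^{f-3},
\]
and the color $-2$ has not been played. The third phase is described by \eqref{EqThree} with $c=-2$ and $n=6$. If $-2$ is played in this phase, then $k\ge1$. The color $0$ again occurs at most once: at $(0,2)$ in the first rectangle if $k\ge3$, and possibly at $(4,0)$ in the second if $k=1$. So $*$ is not played again, and $P$ is a filter of M5. These descriptions of the phases also give legal words for all of M2--M5.

The remaining case is that $-2$ is not played in the third phase. A third $*$ would need the exchange $(5,1)$ of $R_4(6,f-3)$, and hence the exchange $(5,0)$, which blocks $-2$. So $-2$ is never played. By Lemmas \ref{LemFork}(a) and \ref{LemSecond}, the ideal generated by $t_*$ is $Q:=\{t_*\}\cup(P-T)$. Its colors $*,-1,0,\dots,f$ form a copy of $D(f+1)$, and it inherits EC, NA, AC, and ICE2. For $c\ge-1$, the elements of $Q$ above $s_c$ with colors adjacent to $c$ lie in $(s_c,t_c)$. This gap also contains $t_{c-1}\notin Q$, so $Q$ satisfies UCB1. By Proposition \ref{PropClassical}(c), the poset $Q$ is a filter of $H^D_-$ with $t_*$ at $(0,0)$. Hence $P$ is a filter of M6.

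Finally, in M6 the subposet $\{t_*\}\cup S_f$ is a filter of $H^D_-$. The only gaps not contained in it are the $(s_c,t_c)$ with $c\ge-1$. Each of these receives census $1$ from this filter and census $1$ from $t_{c-1}$. So M6 is colored $d$-complete.
\end{proof}

\begin{theorem}\label{ThmIrr}
The slant irreducible posets are exactly the filters of $\Z_-\times\Z$, $\Z_-^2$, $H^B_-$, $H^D_-$, and M1--M6 in which every color other than a leaf occurs at least twice.
\end{theorem}

\begin{proof}
These filters are colored $d$-complete and satisfy CBA, and they are connected by Lemma \ref{LemTop}(c). For the converse use Corollary \ref{CorShapes}. Proposition \ref{PropClassical} treats the simply laced paths, $X(0;h)=B(h)$, and $Y(1;1,h)=D(h+1)$. Propositions \ref{PropBird} and \ref{PropE} treat all other diagrams.
\end{proof}

\noindent If each value of $k$ is counted separately, this list has fifteen simply laced families besides $\Z_-\times\Z$, and two multiply laced families. These numbers agree with those in \cite{DDCT,Ste}.

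\section{Classification of \texorpdfstring{$\Gamma$}{Gamma}-colored \texorpdfstring{$d$}{d}-complete and minuscule posets}\label{SecMain}

We can now state the main result.

\begin{theorem}\label{ThmMain}
Let $\Gamma$ be any Dynkin diagram and let $P$ be a $\Gamma$-colored poset. Then $P$ is $\Gamma$-colored $d$-complete if and only if $\Gamma$ is the disjoint union of the diagrams coloring the connected components of $P$, and each component is one of the following:
\begin{enumerate}[(i),nosep]
\item a filter of $\Z^2$, $H^B$, $H^D$, or a full heap of affine type from \cite[Thm.~6.6.2]{Gre};
\item a slant sum of slant irreducible filters of $\Z_-\times\Z$, $\Z_-^2$, $H^B_-$, $H^D_-$, and the posets in Table \ref{TabModels}.
\end{enumerate}
No component is of both kinds, and the decomposition in (ii) is unique.
\end{theorem}

\begin{proof}
We reduced to connected posets in Section \ref{SecDef}. By Lemma \ref{LemDichotomy}, exactly one of CUA and CBA holds. The first case is (i) by Theorems \ref{ThmKnown} and \ref{ThmCUA}. The second is (ii) by Proposition \ref{PropSlant} and Theorem \ref{ThmIrr}.
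\end{proof}

For finite $\Gamma$, the connected $\Gamma$-colored minuscule posets are Proctor's colored minuscule posets and the connected full heaps \cite{Min}. The next theorem supplies the remaining ones.

\begin{theorem}\label{ThmMinuscule}
The connected $\Gamma$-colored minuscule posets with $\Gamma$ infinite are:
\begin{enumerate}[(i),nosep]
\item the subposets $I\times J$ of $\Z^2$, where $I$ and $J$ are nonempty intervals of $\Z$, not both finite;
\item the subposets $H^B\cap(I\times I)$ and $H^D\cap(I\times I)$, where $I$ is an infinite interval of $\Z$;
\item the posets $T\circ T'$ for $Y(\infty;1,1)$ and $X(\infty;1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
These posets are colored $d$-complete, and the list is closed under order duality. So they are colored minuscule.

Let $P$ be connected and $\Gamma$-colored minuscule with $\Gamma$ infinite. If $P$ or its dual satisfies CUA, we may assume that $P$ does. Then $P$ is a filter of a grid poset by Theorem \ref{ThmCUA}. Otherwise each $n_a:=|P_a|$ is finite, and ICE2, UCB1, and LCB1 give $\sum_{b\sim a}-\theta_{ba}n_b\le2n_a$. So Lemma \ref{LemVinberg} applies. If $\Gamma$ is a simply laced path, then $P$ is a filter of a grid poset by Proposition \ref{PropClassical}.

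If not, then some color $b$ has load at least $2$. By LCB1, a color that occurs once has load at most $1$ and has no child that occurs more than once. So $b$ and its ancestors occur at least twice. By Lemma \ref{LemFork}, the oriented diagram is $X(0;\infty)$, $Y(1;1,\infty)$, $X(\infty;1)$, or $Y(\infty;1,1)$. In the last two cases $P$ is slant irreducible, and Proposition \ref{PropBird} gives (iii). In the first two, $P$ is a filter of a grid poset.

It remains to treat a filter $P$ of a grid poset $M$, where $P$ contains all colors of $M$ if $M\subseteq H$. No maximal element $z$ of $M-P$ has a color that occurs in $P$, since the gap just above $z$ would violate LCB1. Call $\{j\mid(i,j)\in P\}$ row $i$.

Suppose $M$ is a product. If a nonempty row $i$ is properly contained in row $i+1$, it has a least element $j+1$. Then $(i,j)$ is maximal in $M-P$ and has the color of $(i+1,j+1)\in P$. So all nonempty rows are equal, which gives (i). Now suppose $M\subseteq H$, and that row $i$ has least element $j+1>i$. For the largest $i'$ with $(i',j)\in M-P$, this element is maximal in $M-P$. So every nonempty row of $P$ is a whole row of $M$, which gives (ii).
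\end{proof}

\section{Uncolored \texorpdfstring{$d$}{d}-complete posets}\label{SecUncolored}

In this section we extend to locally finite posets Proctor's equivalence between colored and uncolored $d$-complete posets \cite[Prop.~8.6]{Wave}, and with it his classification.

For $k\ge3$, a \emph{$d_k$-interval} is a closed interval that consists of a chain of $k-2$ elements, two incomparable \emph{elbows} above it, and a chain of $k-2$ elements above them. A \emph{$d_k^-$-set} is a convex subset isomorphic to such an interval without its maximum. We omit $k$ when it does not matter. A $d_3$-interval is a \emph{diamond} and a $d_3^-$-set is a \emph{vee}. For $k\ge4$, deleting both ends of a $d_k$-interval leaves its \emph{inner} $d_{k-1}$-interval. Following \cite{DDCT,PS}, a locally finite poset is \emph{$d$-complete} if:
\begin{itemize}[nosep]
\item[] (D1) Each $d_k^-$-set is obtained by deleting the maximum of a $d_k$-interval.
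\item[] (D2) The maximum of a $d$-interval covers no element outside that interval.
\item[] (D3) No two $d_k^-$-sets \emph{overlap}, that is, differ only in their minimal elements.
\end{itemize}
We also use the following property from \cite{PS}:
\begin{itemize}[nosep]
\item[] (NTC) No element is covered by three elements.
\end{itemize}
Finite $d$-complete posets satisfy NTC, but infinite ones need not \cite[\S4]{PS}. We begin with some local facts of the kind studied in that paper.

\begin{lemma}\label{LemLocal}
Let $P$ be $d$-complete and satisfy NTC, and let $[x,z]$ be a $d$-interval.
\begin{enumerate}[(a),nosep]
\item Every element covering $x$ lies in $[x,z]$.
\item No other $d$-interval has maximum $z$.
\item No other $d$-interval has minimum $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on the size of $[x,z]$.

(a) For diamonds this is NTC. Otherwise let $[x',z']$ be the inner interval, and suppose $y\ne x'$ covers $x$. By D1 some $v$ covers $x'$ and $y$. By induction $v\in[x',z']$, so $y\in[x,z]$.

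(b) Let $[\tilde x,z]$ be a $d$-interval. By D2, either both intervals are diamonds with the same elbows, or both have inner intervals with the same maximum. In the second case the inner intervals coincide by induction. In both cases D3 gives $x=\tilde x$.

(c) Let $[x,\tilde z]$ be a $d$-interval with $\tilde z\ne z$. If $x$ has two covers, then by (a) both intervals are diamonds with the same elbows. The elbows are then the minima of overlapping vees, contrary to D3. Otherwise the inner intervals coincide by induction. Let their elbows be $p,q$ and their upper chain be $m_r\to\cdots\to m_0$. By D2, the elements $z$ and $\tilde z$ cover only $m_0$, and $m_i$ covers only $m_{i+1}$ for $i<r$.

We construct $d$-intervals $[m_i,v_i]$ in which no element except $m_i$ covers an outside element. For $i=0$ apply D1 and D2 to the vee $\{m_0,z,\tilde z\}$. Given $[m_i,v_i]$ and any $y\to m_i$, the interval $[y,v_i]$ equals $\{y\}\cup[m_i,v_i]$ and so is a $d^-$-set. For $i<r$ take $y=m_{i+1}$, and obtain $v_{i+1}$ from D1 and D2. For $i=r$, the sets $[p,v_r]$ and $[q,v_r]$ overlap, contrary to D3.
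\end{proof}

\begin{theorem}\label{ThmColorable}
A locally finite $d$-complete poset $P$ has a coloring that makes it colored $d$-complete if and only if it satisfies NTC. The diagram may then be taken to be simply laced.
\end{theorem}

\begin{proof}
In a colored $d$-complete poset, the elements covering $x$ are counted by ICE2 in the gap just above $x$, or else by UCB1. So NTC holds.

Assume NTC. Write $\sigma x:=z$ when $[x,z]$ is a $d$-interval. By Lemma \ref{LemLocal}, this defines a partial injection $\sigma$. Take its orbits as the colors. Each orbit is a chain, so EC holds, and the gaps are the intervals $(x,\sigma x)$. Neighbors have different colors because gaps are nonempty. Join two colors by a simple edge if they are the colors of some pair of neighbors. Then NA holds.

Fix a covering relation $x\to y$ with colors $a$ and $b$. If $\sigma x$ exists, then $y\in[x,\sigma x]$ by Lemma \ref{LemLocal}(a). Define the \emph{successor} of $x\to y$ to be $y\to\sigma x$ if this interval is a diamond, and $\sigma y\to\sigma x$ otherwise. If $\sigma^{-1}y$ exists, then $x\in[\sigma^{-1}y,y]$ by D2. In that case $x\to y$ is the successor of $\sigma^{-1}y\to x$ or of $\sigma^{-1}y\to\sigma^{-1}x$.

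Iterate in both directions for as long as possible. The ends of the resulting covering relations form a chain that skips no element of either orbit. If there is a last relation $u\to v$, then $u$ is the largest element of its color, and the elements omitted at the top are $\sigma v,\sigma^2v,\dots$. The dual statement holds for a first relation. Hence $P_a\cup P_b$ is a chain, and its color changes exactly at these covering relations. This proves AC.

Suppose $x$ has color $a$ and $(x,\sigma x)$ contains a color $b\sim a$. The color in $P_a\cup P_b$ changes just above $x$, so some $y\in P_b$ covers $x$. The successor of $x\to y$ shows that the elements of color $b$ in the gap are $y$ alone if $[x,\sigma x]$ is a diamond, and $y$ and $\sigma y$ otherwise. In the first case $x$ has two covers, and in the second it has one. So ICE2 holds.

Finally suppose that $\sigma x$ does not exist. By D1, at most one element $y$ covers $x$. As before, an adjacent color that occurs above $x$ must be the color of $y$, and $y$ is its first occurrence above $x$. If $\sigma y$ existed, then $[x,\sigma y]=\{x\}\cup[y,\sigma y]$ would be a $d^-$-set, and D1 would provide $\sigma x$. So UCB1 holds.
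\end{proof}

The converse has one family of exceptions. For $k\ge3$, the \emph{necklace} $N_k$ is the doubly infinite ordinal sum in which two-element antichains alternate with chains of $k-3$ elements. Every nonempty filter of a necklace violates D3.

\begin{theorem}\label{ThmForget}
Let $P$ be connected and $\Gamma$-colored $d$-complete, with $\Gamma$ simply laced. Then $P$ is $d$-complete unless it is a filter of a necklace.
\end{theorem}

\begin{proof}
Now let $\sigma x$ denote the next element above $x$ of the same color. Call a $d$-interval \emph{regular} if it has the form $[x,\sigma x]$.

\emph{Claim.} Suppose all $d_j$-intervals with $j<k$ are regular. If $S$ is a $d_k^-$-set with minimum $x$, then $\sigma x$ exists and covers exactly the maximal elements of $S$. Hence $[x,\sigma x]=S\cup\{\sigma x\}$.

The set $S$ has two elements with colors adjacent to $\kappa(x)$. These are its maximal elements if $k=3$, and the cover $w$ of $x$ and the maximum $\sigma w$ if $k\ge4$. So $\sigma x$ exists by UCB1, and it lies above every cover of $x$. Suppose $k\ge4$ and $\sigma x<\sigma w$. By NA and ICE2, the elements of $(w,\sigma w)$ with colors adjacent to $\kappa(w)$ are the elbows if $k=4$, and the ends of the regular inner interval if $k>4$. In either case $\sigma x$ must cover $w$. Then $(x,\sigma x)=\{w\}$, contrary to ICE2. So our two elements lie in $(x,\sigma x)$ and exhaust its census. Every element covered by $\sigma x$ is one of them by NA and AC, and the claim follows.

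If all $d$-intervals are regular, the claim gives D1 and D2. It also gives D3. Indeed, if overlapping sets had minima $x\ne\tilde x$, then $[x,\sigma\tilde x]$ would be a $d$-interval that is not regular.

Otherwise choose a $d_k$-interval $[x,z]$ that is not regular, with $k$ minimal. Put $z':=\sigma x$ and $n:=k-3$. By the claim, the elbows $p,q$ and the elements above them give covering relations
\begin{equation}\label{EqBead}
\{p,q\}\to m_1\to\cdots\to m_n\to\{z,z'\}.
\end{equation}
By EC we have $\kappa(p)\ne\kappa(q)$ and $\kappa(z)\ne\kappa(z')$. If $n=0$, these colors form a $4$-cycle, so CBA fails by Lemma \ref{LemTop}.

Suppose $n\ge1$. By ICE2, elements two steps apart in \eqref{EqBead} have different colors. So $\kappa(m_1)$ has degree at least three, and $\Gamma$ is a tree by Theorem \ref{ThmMain}. Thus the colors in \eqref{EqBead} are distinct and form the affine diagram $\widetilde D_k$. Each $m_i$ is the maximum of a regular interval, so its color occurs at least twice. Under CBA we would have $\ell(\kappa(m_1))\ge3$ if $n=1$, and two forks $\kappa(m_1)$ and $\kappa(m_n)$ in one slant irreducible summand if $n>1$. Both contradict Lemma \ref{LemFork}.

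So CUA holds in all cases. By Theorems \ref{ThmKnown} and \ref{ThmCUA}, the diagram $\Gamma$ is the affine diagram just found, and $P$ is a filter of a full heap $Q$. The configuration \eqref{EqBead} has one element of each color, and its successive terms are consecutive in their chains $Q_a\cup Q_b$. Apply ICE2 in turn to the gaps above $m_n,\dots,m_1,p,q$. This shows that
\[
\{z,z'\}<\sigma m_n<\cdots<\sigma m_1<\{\sigma p,\sigma q\}
\]
is a configuration with the same two properties. Repeating this upward, and dually downward, exhausts $Q$ and shows that $Q$ is $N_k$.
\end{proof}

Theorems \ref{ThmMain}, \ref{ThmColorable}, and \ref{ThmForget} combine to give the uncolored classification.

\begin{corollary}\label{CorUncolored}
The connected locally finite $d$-complete posets that satisfy NTC are exactly the underlying posets of the simply laced posets in Theorem \ref{ThmMain}(i) and (ii), other than the filters of necklaces.
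\end{corollary}

We close by showing how much larger the class becomes without NTC.

\begin{proposition}\label{PropWild}
For every simple graph $G$ there is a ranked locally finite $d$-complete poset whose two lowest ranks form the vertex--edge incidence poset of $G$.
\end{proposition}

\begin{proof}
Place the vertices in rank $0$ and the edges in rank $1$. Given the ranks up to $n\ge1$, form rank $n+1$ as follows. For each $d^-$-set whose maximal elements have rank $n$, add one element that covers exactly those maximal elements. The resulting poset satisfies D1. Each element covers at most two elements, so principal ideals are finite. If an element of rank at least $2$ covers two elements, then those two cover a common element.

So D2 holds for diamonds. Suppose the maximum of a larger $d$-interval covers $m$ in the interval and also covers $m'$. Then $m$ and $m'$ cover a common element, which lies in the interval by induction. Hence so does $m'$, and D2 holds.

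Suppose $S$ and $\tilde S$ overlap, with maximal elements of least possible rank. If they are vees, then two elements cover the same pair. Since $G$ is simple, these elements were added for overlapping vees one rank lower, which is impossible. So the minima of $S$ and $\tilde S$ are covered by an element $w_j$ with $w_j\to\cdots\to w_0\to\{p,q\}$, where $p,q$ are the elbows.

If $p$ and $q$ cover only $w_0$, they were added for distinct $d^-$-sets with maximum $w_0$. The proof of Lemma \ref{LemLocal}(b) does not use NTC, and it shows that these sets overlap or contain sets that overlap. This contradicts minimality. So we may assume that $p$ covers some $u\notin S\cup\tilde S$. Then $u$ and $w_0$ cover a common element, which lies outside $S\cup\tilde S$ by convexity. Continuing down the chain, $w_j$ covers an element outside $S\cup\tilde S$ as well as the two minima. This is impossible, so D3 holds.
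\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Gre1} R.M. Green, Full heaps and representations of affine Kac--Moody algebras, \emph{Int. Electron. J. Algebra} 2 (2007), 137--188.
\bibitem{Gre} R.M. Green, \emph{Combinatorics of Minuscule Representations}, Cambridge Tracts in Math. 199, Cambridge University Press, 2013.
\bibitem{HPR} D. Happel, U. Preiser, and C.M. Ringel, Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules, in \emph{Representation Theory II}, Lecture Notes in Math. 832, Springer, 1980, 280--294.
\bibitem{Kac} V.G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{McD} Z.S. McGregor-Dorsey, \emph{Some Properties of Full Heaps}, Ph.D. thesis, University of Colorado Boulder, 2013.
\bibitem{Moz} S. Mozes, Reflection processes on graphs and Weyl groups, \emph{J. Combin. Theory Ser. A} 53 (1990), 128--142.
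\bibitem{Nak} K. Nakada, Order structure of shapes of predominant integral weights and cylindric Young diagrams, \emph{S\'em. Lothar. Combin.} 84B (2020), Art. 75.
\bibitem{Wave} R.A. Proctor, Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets, \emph{J. Algebra} 213 (1999), 272--303.
\bibitem{DDCT} R.A. Proctor, Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of $d$-complete posets, \emph{J. Algebraic Combin.} 9 (1999), 61--94.
\bibitem{PS} R.A. Proctor and L.M. Scoppetta, $d$-Complete posets: local structural axioms, properties, and equivalent definitions, \emph{Order} 36 (2019), 399--422; arXiv:1704.05792.
\bibitem{Ste} J.R. Stembridge, Minuscule elements of Weyl groups, \emph{J. Algebra} 235 (2001), 722--743.
\bibitem{Unify} M.C. Strayer, Unified characterizations of minuscule Kac--Moody representations built from colored posets, \emph{Electron. J. Combin.} 27(2) (2020), P2.42.
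\bibitem{dC} M.C. Strayer, Classifications of $\Gamma$-colored $d$-complete posets and upper $P$-minuscule Borel representations, \emph{Electron. J. Combin.} 28(1) (2021), P1.15; arXiv:2008.06745. (We use the numbering of the journal version.)
\bibitem{Min} M.C. Strayer, Classifications of $\Gamma$-colored minuscule posets and $P$-minuscule Kac--Moody representations, \emph{Australas. J. Combin.} 81 (2021), 412--446.
\bibitem{Vie} G.X. Viennot, Heaps of pieces, I: basic definitions and combinatorial lemmas, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.
\end{thebibliography}

\end{document}
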